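\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={16.5cm,22.5cm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}
\title[Hyperbolically convex curves]{The sharp Fej\'er--Riesz inequality for hyperbolically convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

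\begin{abstract}
We prove that $\int_{\partial D}|F|^p\,|dz|\le K_*\int_{\UC}|F|^p\,|dz|$ for every hyperbolically convex domain $D$ in the unit disk $\D$ and every $F\in H^p$, $p>0$, where $K_*=2.9350\ldots$ is given explicitly and is best possible. This solves Gabriel's problem for a circle lying inside an arbitrary rectifiable Jordan curve: the best constant is again $K_*$. The same constant is optimal, for each $\lambda\ge1$, for the level sets $\{z\in\D\colon 1-|f(z)|^2<\lambda(1-|z|^2)\}$ of holomorphic self-maps $f$ of $\D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1928, Gabriel~\cite{Gabriel} found the following extension of the Fej\'er--Riesz inequality.

\smallskip\noindent
\textit{Let $C$ be a convex curve in the unit disk $\D$ and let $p>0$. Then every function $F$ in the Hardy space $H^p$ satisfies
$$
 \int_C|F|^p\,|dz|\le2\int_{\UC}|F|^p\,|dz|,
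$$
and the factor $2$ cannot be reduced.}
\smallskip

Finding the constant when $\D$ is replaced by another domain $\Omega$ is known as Gabriel's problem. The work of Gabriel, Beurling and others on it is surveyed by Granados~\cite{Granados}; for recent variants see~\cite{Das,HK}.

If $\Phi\colon\D\to\Omega$ is conformal, the substitution $F\mapsto(F\circ\Phi)(\Phi')^{1/p}$ carries both integrals back to the disk, but it destroys euclidean convexity. The invariant notion is that of a \textsl{hyperbolically convex} (\textsl{h-convex}) domain, which contains the hyperbolic geodesic segment between any two of its points. Such domains often arise as level sets. By J{\o}rgensen's theorem~\cite{Jorgensen}, $\Phi^{-1}(\Delta)$ is h-convex for each euclidean disk $\Delta\subset\Omega$. Solynin~\cite{Solynin} for $\lambda=1$, and Efraimidis and Gumenyuk~\cite{EG} for $\lambda>1$, proved that
$$
 \Omega_\lambda(f):=\big\{z\in\D\colon 1-|f(z)|^2<\lambda(1-|z|^2)\big\}
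$$
is h-convex or empty for every holomorphic $f\colon\D\to\D$.

The basic metric consequence of h-convexity is due to Brown Flinn~\cite{Flinn}: the boundary of an h-convex domain has length at most $\pi^2$. This bound is sharp. It is also the sharp constant in the Hayman--Wu theorem~\cite{HW}, by an example of {\O}yma~\cite{Oyma} and a recent theorem of Ivanisvili~\cite{Ivanisvili}. Brown Flinn's theorem says that Gabriel's inequality holds on h-convex curves with constant $\pi/2$ when $|F|^p$ is the modulus of the derivative of a disk automorphism. The quantitative Carleson embedding theorem of~\cite{PTW} then gives the constant $e\pi=8.53\ldots$ for all $F$. We have not found the best constant, or a conjecture for it, in the literature.

In this paper we show that it equals
\begin{equation}\label{EQ_K}
 K_*:=\min_{0<\varphi<\pi/2}\frac{\exp\big((\frac\pi2+\varphi)\tan\varphi\big)}{2\sin\varphi}=2.9350\ldots
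\end{equation}
The inequality is Theorem~\ref{TH_main} and its sharpness is Theorem~\ref{TH_sharp}. The constant remains optimal in both families of level sets mentioned above. In particular, \textit{$K_*$ is the best constant in Gabriel's problem for a circle inside an arbitrary rectifiable Jordan curve}; neither $\pi/2$ nor $2$ suffices.

The upper bound rests on an explicit weight attached to a single geodesic. To combine the weights of many geodesics, we let each of them offer a random point to a given boundary point, and keep only the nearest offer. The logarithmic cost of this competition is a sum over pairs of geodesics, so the theorem reduces to one inequality for harmonic measure. The lower bound comes from inserting the same weight sparsely, at many widely separated scales.

Section~\ref{S_prelim} reduces the problem to ideal polygons and contains two estimates of harmonic measure. The weight is studied in Section~\ref{S_weight}. Sections~\ref{S_main} and~\ref{S_sharp} contain the proofs of the inequality and of its sharpness, and Section~\ref{S_further} lists questions that we leave open.

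\section{Preliminaries and auxiliary results}\label{S_prelim}
The homeomorphism $z\mapsto2z/(1+|z|^2)$ of $\overline\D$ (the Klein model) turns geodesics into chords and h-convex domains into convex ones. An \textsl{ideal polygon} is an h-convex polygon with all vertices on $\UC$. We regard a complete geodesic, traversed twice, as an ideal polygon with two sides.

\begin{lemma}\label{LM_ideal}
Let $F$ be holomorphic in a neighbourhood of $\overline\D$ and let $p>0$. If $\int_{\partial D}|F|^p\,|dz|\le c$ for all ideal polygons $D$, then the same holds for all h-convex domains $D$.
\end{lemma}
\begin{proof}
For $a,b\in\overline\D$ let $l(a,b)$ be the integral of $|F|^p\,|dz|$ over the geodesic arc from $a$ to $b$. This function is continuous. If $a\in\D$ and $T$ is a disk automorphism with $T(0)=a$, then
$$
 l\big(a,T(v)\big)=\int_0^1|F(T(sv))|^p\,|T'(sv)|\,|v|\,ds .
$$
Hence $l(a,\cdot)$ is subharmonic in $\D$. By continuity this is also true for $a\in\UC$.

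Consider the h-convex polygons with at most $n$ vertices in $\overline\D$, including points and doubled segments. By compactness, the sum $\Sigma$ of $l$ over the sides attains its maximum. Choose a maximizer with the fewest vertices. If it is degenerate, we may extend it to a doubled complete geodesic, so $\Sigma\le c$.

Otherwise, suppose that it has a vertex $v\in\D$, with neighbours $a$ and $b$. The positions of $v$ in $\D$ for which the polygon stays convex, with all its vertices genuine, form a convex open set in the Klein model. Its boundary contains the chord $[a,b]$. On this set $\Sigma$ is subharmonic in $v$ and attains its maximum, so it is constant. Moving $v$ to the chord gives a maximizer with fewer vertices, a contradiction. Thus the maximizer is ideal, and again $\Sigma\le c$.

For a general $D$, inscribe polygons in the Jordan curve $\partial D$ and use the lower semicontinuity of weighted length.
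\end{proof}

Let $\UH$ be the upper half-plane. For $z\in\UH$ and $\zeta\in\R$ put
$$
 P(z,\zeta):=\frac{\Im z}{\pi|\zeta-z|^2},\qquad d\omega_z(\zeta):=P(z,\zeta)\,d\zeta .
$$
Thus $\pi\omega_z(I)$ is the angle under which an interval $I$ is seen from $z$. The open semicircle in $\UH$ with diameter $I$ is denoted by $\gamma_I$.

\begin{lemma}\label{LM_bisector}
If $z=x+iy$ and $z'=x'+iy'$ belong to $\UH$ and $x\ne x'$, then
$$
 \int_{\{|\zeta-z'|\le|\zeta-z|\}}\frac{d\omega_{z'}(\zeta)}{|\zeta-z|^2}\le\frac1{(x-x')^2+y^2+y'^2}.
$$
\end{lemma}
\begin{proof}
Denote the integral by $E$. After a real affine change of variable we have $|z|=1$, $z'=e^{i\psi}$ and $x<x'$. The set of integration is then $[0,\infty)$, and the right-hand side is $1/d$ with $d:=2(1-xx')$.

If $x\ge0$, then $d\le2y^2$. Integrating over all of $\R$ we get
$$
 E\le\frac{y+y'}{y\,|z-\overline{z'}|^2}=\frac{y+y'}{y(d+2yy')}\le\frac1d .
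$$

Let $x<0$. Substitute $\zeta=\tan(\frac\pi4+\frac\tau2)$ and write $k:=\cos\tau=2\zeta/(1+\zeta^2)$. The part of the integrand that is odd in $\tau$ drops out, and
$$
 d\cdot E=\frac{y'}{2\pi}\int_{-\pi/2}^{\pi/2}\frac{(1-xx')\,d\tau}{(1-kx)(1-kx')}
 =\frac{y'}{2\pi}\int_{-\pi/2}^{\pi/2}\Big(\frac1{1-kx'}+\frac{|x|}{1+k|x|}\cdot\frac{x'-k}{1-kx'}\Big)d\tau .
$$
The first term contributes $\omega_{z'}([0,\infty))=1-\psi/\pi$. The second term is at most $1/(1+k)$, whose integral is $2$. Hence $d\cdot E\le1-(\psi-\sin\psi)/\pi\le1$.
\end{proof}

\begin{lemma}\label{LM_fold}
Let $z\in\UH$, $\Re z>1$, and let $m>1$ be the real point equidistant from $z$ and $1$. Then for every $s\ge1$,
$$
 \int_{\{\zeta<m,\ |\zeta|>s\}}\frac{d\omega_z(\zeta)}{\zeta^2}\le\omega_z\big((-1/s,1/s)\big).
$$
\end{lemma}
\begin{proof}
Put $x:=2m-1$ and $q(\zeta):=\zeta^{-2}\one_{\{|\zeta|>s\}}-\one_{\{|\zeta|<1/s\}}$. We first show that
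$$
 Q(s):=\int_{-\infty}^m\frac{q(\zeta)}{(x-\zeta)^2}\,d\zeta\le0 .
$$
The function $\zeta^{-2}(x-\zeta)^{-2}$ has the primitive $x^{-2}\big(\frac1{x-\zeta}-\frac1\zeta\big)+2x^{-3}\log\big|\frac\zeta{x-\zeta}\big|$, which gives $Q(1)=0$. Clearly $Q(\infty)=0$. Moreover,
$$
 -s^2Q'(s)=\frac{\one_{\{s<m\}}}{(x-s)^2}+\frac1{(x+s)^2}-\frac1{(x-1/s)^2}-\frac1{(x+1/s)^2}
$$
is positive for $1<s<m$ and negative for $s>m$. So $Q\le0$.

The map $v=(\zeta-1)/(x-\zeta)$ preserves $\UH$, takes $z$ to a point $i\eta$ with $\eta>0$, and takes $(-\infty,m)$ onto $(-1,1)$. With $q^\#(v):=q(\zeta(v))+q(\zeta(-v))$ we have
$$
 \int_{-\infty}^mq\,d\omega_z=\frac\eta\pi\int_0^1\frac{q^\#(v)}{v^2+\eta^2}\,dv,\qquad\int_0^1q^\#\,dv=(x-1)Q(s)\le0 .
$$
The interval $(-1/s,1/s)$ corresponds to $(-v_2,-v_1)$, where $v_1=\frac{s-1}{sx-1}$ and $v_2=\frac{s+1}{sx+1}$, and one checks that $\zeta(v_1)\le s$. Therefore $q^\#=0$ on $(0,v_1)$, $q^\#\le0$ on $(v_1,v_2)$, and $q^\#\ge0$ on $(v_2,1)$. Since $1/(v^2+\eta^2)$ decreases, $\int_{-\infty}^mq\,d\omega_z\le0$.
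\end{proof}

\section{The weight attached to a geodesic}\label{S_weight}
For $0<\varphi<\pi/2$ set
$$
 \theta:=\frac\pi2+\varphi,\quad\alpha:=\frac\theta\pi,\quad\kappa:=2\alpha-1=\frac{2\varphi}\pi,\quad L:=2\theta\tan\varphi,\quad\beta:=\frac{e^{-L/2}}{2\sin\varphi}.
$$
The function minimized in~\eqref{EQ_K} is $\beta e^L$. Its logarithmic derivative $\tan\varphi+\theta/\cos^2\varphi-\cot\varphi$ is increasing, negative at $0.36$ and positive at $\pi/8$. So the minimum is attained at a unique point $\varphi_*=0.366\ldots$, and
\begin{equation}\label{EQ_crit}
 \theta\tan\varphi=\cos2\varphi,\qquad0.229<\kappa<\tfrac14\qquad\text{for }\varphi=\varphi_* .
\end{equation}

Let $J:=(-1,1)$ and parametrize $\gamma_J$ by $z_t:=t+i\sqrt{1-t^2}$, $t\in J$. Define
$$
 g(z):=e^{iLw/(2\pi)}\,\frac{\sin(\theta+i\alpha w)}{\sin\theta\,\cosh(w/2)},\quad w:=\log\frac{z-1}{z+1},\qquad u:=|g|^2 .
$$
The function $g$ is holomorphic in $\C\setminus[-1,1]$, and the choice of $L$ makes $g(z)=1+O(z^{-2})$ at $\infty$. Its restriction to $\UH$ extends continuously and without zeros to $\overline\UH\setminus\{\pm1\}$; all values of $u$ on $J$ refer to this extension. Near $\pm1$ the function $u$ is comparable to $|z\mp1|^{-\kappa}$. For $t=\tanh\xi$ we have $w(z_t)=-\xi+i\pi/2$, whence
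\begin{equation}\label{EQ_n}
 n(t):=\frac{u(z_t)}{\pi\beta}=\frac{2\sin\varphi}{\pi\cos^2\varphi}\cdot\frac{\cosh2\alpha\xi+\sin\varphi}{\cosh\xi}.
\end{equation}
For real $\zeta\ne\pm1$ put
$$
 V(\zeta):=\frac1\beta\int_{\gamma_J}u(z)P(z,\zeta)\,|dz|=\int_J\frac{n(t)\,dt}{|\zeta-z_t|^2},\qquad\ell:=\log(1+V).
$$
Finally, for $v\in\C\setminus\{x\in\R\colon|x|\ge1\}$ write $v=\tanh(X/2)$ with $|\Im X|<\pi$, and let
$$
 W(v):=\frac{\sinh^2\alpha X}{\cos^2\varphi\,\sinh^2(X/2)},\qquad
 U(v):=\frac{\sinh(\alpha X+i\theta)\sinh(\alpha X-i\theta)}{\cos^2\varphi\,\cosh^2(X/2)} .
$$

\begin{lemma}\label{LM_identity}
For $v\in J$ we have $1+V(v)=W(v)$ and $1+V(1/v)=U(v)$. Moreover,
\begin{gather}
 \ell=\log u+L\one_J\ \text{ on }\R\setminus\{\pm1\},\qquad\int_\R\ell\,d\omega_z=\log u(z)+L\omega_z(J),\qquad\int_\R\ell\,d\zeta=2L,\label{EQ_ell}\\
 \int_JV\,d\zeta=\int_{\R\setminus J}V\,d\zeta=\frac{2(1+\theta\tan\varphi)}{\cos^2\varphi}-2 .\label{EQ_N}
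\end{gather}
\end{lemma}
\begin{proof}
The function $G(v):=v(W(v)-1)$ belongs to $H^1$, is real on $J$ and vanishes at $0$. By the Schwarz formula,
$$
 G(v)=\frac2\pi\int_J\frac{v\,\Im G(z_t)}{v^2-2tv+1}\,dt .
$$
We have $vW(v)=(\cosh2\alpha X-1)/(\cos^2\varphi\sinh X)$, and $v=z_t$ corresponds to $X=\xi+i\pi/2$. This gives $\frac2\pi\Im G(z_t)=n(t)$, so $V=W-1$ on $J$. Since $V(1/v)=v^2V(v)$ and $U=1+v^2(W-1)$, the second identity follows.

Directly from the definition of $g$, $u(v)=e^{-L}W(v)$ and $u(1/v)=U(v)$ for $v\in J$. This is the first formula in~\eqref{EQ_ell}. The second holds because $\log u$ is the Poisson integral of its boundary values. The third follows on taking $z=iy$, $y\to\infty$, since $\log u(iy)=O(y^{-2})$.

Finally, \eqref{EQ_N} follows from $V(1/v)=v^2V(v)$ and the classical formula
$$
 \int_\R\frac{\sinh^2\alpha X}{\sinh^2X}\,dX=1-\pi\alpha\cot\pi\alpha .\qedhere
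$$
\end{proof}

\textit{In the rest of this section and in Section~\ref{S_main}, $\varphi=\varphi_*$.} Thus $\beta e^L=K_*$. We compare $\ell$ with the function obtained by replacing $n$ with the constant~$\kappa$. Let
$$
 \Lambda(\zeta):=\int_J\frac{dt}{|\zeta-z_t|^2}=\frac1\zeta\log\Big|\frac{1+\zeta}{1-\zeta}\Big|,\qquad\ell_0:=\ell-\kappa\Lambda,
$$
and for $v\in J$ put $\ell_1(v):=v^{-2}\ell_0(1/v)$ and $h(v):=\ell_0(v)+\ell_1(v)$. These functions are even.

\begin{lemma}\label{LM_monotone}
The functions $\ell_1$ and $h$ are positive and non-increasing on $[0,1)$. Moreover,
$$
 \int_Jh\,dv=2L-\pi^2\kappa\qquad\text{and}\qquad h(0)-h(1-)\le\frac{\pi^2\kappa}6 .
$$
\end{lemma}
\begin{proof}
Suppose that $G$ is even and holomorphic in the slit plane on which $U$ and $W$ are defined. Suppose also that it is real on $J$ and continuous up to each side of the slits, apart from logarithmic growth at $\pm1$ and $\infty$. Then Cauchy's formula gives
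$$
 G(v)=G(0)+\frac2\pi\int_0^1\frac{tv^2\,\Im G(1/t+i0)}{1-t^2v^2}\,dt .
$$
In the slit plane $W$ has no zeros, and $U$ has exactly two simple zeros $\pm i/b$, $b>0$. So we may take $G=\log W$ and $G=\log\big(U/(1+b^2v^2)\big)$.

Write $t=\tanh(\eta/2)$, $T:=\tanh\alpha\eta$ and $s:=T/t\ge1$. The point $1/t+i0$ corresponds to $X=\eta+i\pi$. There $W$ and $U$ are positive multiples of $\cosh^2(\alpha\eta+i\varphi)$ and $\sinh(\alpha\eta+2i\varphi)$, respectively, and both arguments tend to $\pi\kappa$ as $t\to1$. Put
$$
 A(T):=\frac T\pi\arctan\frac{\tan2\varphi}T,\qquad B(T):=\frac2{\pi T}\arctan(T\tan\varphi).
$$
Since $\Lambda(v)=\int_0^12\,dt/(1-t^2v^2)$ for $v\in J$, and $\Lambda(1/v)=v^2\Lambda(v)$, we obtain
$$
 \ell_1(v)=\frac{\log(1+b^2v^2)}{v^2}+2\int_0^1\frac{A/s-\kappa}{1-t^2v^2}\,dt,\qquad
 \ell_0(v)=\mathrm{const}+2\int_0^1\frac{sB-\kappa}{1-t^2v^2}\,dt .
$$
The function $v^{-2}\log(1+b^2v^2)$ decreases. Hence both monotonicity claims follow from $A\le\kappa$ and $A/s+sB\le2\kappa$, which we now check.

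The function $A$ is concave with $A(1)=\kappa$. As $\kappa<1/4$,
$$
 \kappa-A\ge A'(1)(1-T)=\Big(\kappa-\frac{\sin2\pi\kappa}{2\pi}\Big)(1-T)\ge5.8\,\kappa^3(1-T).
$$
Next,
$$
 0\le s-1=\frac{\sinh(\kappa\eta/2)}{\sinh(\eta/2)\cosh\alpha\eta}\le\kappa\sqrt{1-T^2},\qquad
 B-\kappa\le\frac2\pi\int_0^{\tan\varphi}(1-T^2)r^2\,dr .
$$
Using $s\le5/4$, $\tan\varphi\le1.66\,\kappa$ and $1-T^2\le2(1-T)$, we get
$$
 s\Big(\frac As+sB-2\kappa\Big)=(A-\kappa)+s^2(B-\kappa)+\kappa(s-1)^2\le(-5.8+3.1+2)\kappa^3(1-T)\le0 .
$$

Both $\ell_0(v)$ and $\ell_1(v)$ tend to $-2\log\cos\varphi>0$ as $v\to1$, which proves positivity. Further, $\int_Jh=\int_\R\ell_0=2L-\pi^2\kappa$, because $\int_\R\Lambda=\pi^2$. Finally, $W(0)=(1+\kappa)^2/\cos^2\varphi$ and $h(0)=\log W(0)+W(0)-1-4\kappa$. By~\eqref{EQ_crit},
$$
 h(0)-h(1-)\le W(0)-1-2\kappa<0.831-0.458<\frac{\pi^2\kappa}6 .\qedhere
$$
\end{proof}

For $\rho\ge0$, let $V(\zeta,\rho)$ and $\Lambda(\zeta,\rho)$ denote the integrals defining $V(\zeta)$ and $\Lambda(\zeta)$, restricted to those $t$ for which $|\zeta-z_t|>\rho$.

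\begin{lemma}\label{LM_tail}
For $\zeta\ne0,\pm1$ and $\rho\ge0$ we have $\log\big(1+V(\zeta,\rho)\big)\ge\kappa\Lambda(\zeta,\rho)$.
\end{lemma}
\begin{proof}
By symmetry let $\zeta>0$. The range of integration is then of the form $(-1,t)$, $t=\tanh\xi$. Denote the two integrals by $V_t$ and $\Lambda_t$. We must show that $1+V_t\ge e^{\kappa\Lambda_t}$.

First let $\xi=5/2$. We claim that
\begin{equation}\label{EQ_Lambda}
 \Lambda_t\le\tfrac52+2\kappa\le3 .
\end{equation}
As $\Lambda_t$ decreases in $\zeta\ge1$, we may assume $\zeta\le1$. Put $\mu:=\zeta\Lambda_t=\log\big((1+\zeta)/|\zeta-z_t|\big)$. From $|\zeta-z_t|\ge1-\zeta$ we get $\zeta\ge\tanh(\mu/2)$. From $|\zeta-z_t|^2\ge\frac12(1-t)(1+\zeta)^2$ we get $\mu\le\frac12\log(1+e^5)<2.504$. So $\Lambda_t\le\mu\coth(\mu/2)<2.955$, and \eqref{EQ_Lambda} follows from~\eqref{EQ_crit}.

The first factor in~\eqref{EQ_n} equals $\kappa\tan\varphi/(\varphi\cos\varphi)\ge\kappa e^{5\varphi^2/6}\ge\kappa e^{2\kappa^2}$. The second is at least $1+\sin\varphi\ge1+\frac32\kappa$, because $\cosh2\alpha\xi-1\ge4\alpha^2(\cosh\xi-1)$ and $4\alpha^2\ge1+\sin\varphi$. Hence
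$$
 n\ge\kappa(1+2\kappa^2)(1+\tfrac32\kappa)\ge\tfrac13(e^{3\kappa}-1).
$$
For $\xi\le5/2$ we have $\Lambda_t\le3$, and the desired inequality follows from the convexity of the exponential.

Now let $\xi\ge5/2$. Since $|\zeta-z_t|^2\ge1-t^2$, the difference $\Lambda_t-\xi$ is non-increasing in $\xi$, so $\Lambda_t\le\xi+2\kappa$. In this range the second factor in~\eqref{EQ_n} is at least $e^{\kappa\xi}$, because $\sin\varphi>\frac12e^{-(1-\kappa)\xi}$. Thus $n(t)\ge\kappa e^{\kappa\Lambda_t}$, which means that $V_t-e^{\kappa\Lambda_t}$ is non-decreasing.
\end{proof}

We can now prove the key estimate. Define
$$
 H(\zeta,\rho):=\ell(\zeta)-\log\big(1+V(\zeta,\rho)\big)\in[0,\ell(\zeta)].
$$

\begin{proposition}\label{PR_pair}
If $z\in\UH$ and $|\Re z|>1$, then
$$
 \int_\R H\big(\zeta,|\zeta-z|\big)\,d\omega_z(\zeta)\le L\,\omega_z(J).
$$
\end{proposition}
\begin{proof}
By symmetry let $z=x+iy$ with $x>1$. Put $Y:=\pi\omega_z(J)\in(0,\pi/2)$, and let $m$ be as in Lemma~\ref{LM_fold}. If $\zeta>m$, then $|\zeta-z|<|\zeta-z_t|$ for all $t$, so the integrand vanishes. Together with Lemma~\ref{LM_tail}, this gives
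\begin{equation}\label{EQ_split}
 H\big(\zeta,|\zeta-z|\big)\le\kappa\big[\Lambda(\zeta)-\Lambda(\zeta,|\zeta-z|)\big]+\ell_0(\zeta)\one_{\{\zeta<m\}}\quad\text{a.e.}
\end{equation}
By Fubini's theorem and Lemma~\ref{LM_bisector} with $z'=z_t$, the $\omega_z$-integral of the first term is at most
\begin{equation}\label{EQ_first}
 \kappa y\int_J\frac{dt}{(|z|^2+1-2xt)\sqrt{1-t^2}}=\frac{\pi\kappa y}{|z^2-1|}=\frac{\pi\kappa}2\sin Y .
\end{equation}

By Lemma~\ref{LM_monotone}, the function $\ell_0(\zeta)=\zeta^{-2}\ell_1(1/\zeta)$, $|\zeta|>1$, is a positive mixture of the functions $\zeta^{-2}\one_{\{|\zeta|>s\}}$, $s\ge1$. So Lemma~\ref{LM_fold} bounds the $\omega_z$-integral of the second term in~\eqref{EQ_split} by $\int_Jh\,d\omega_z$.

For $0<r<1$ let $Y_r:=\pi\omega_z((-r,r))$. Then $Y_r\le Y$ and $\tan Y_r=2ry/(|z|^2-r^2)\le r\tan Y$. Hence
$$
 Y_r-rY\le\min\{(1-r)Y,\ r(\tan Y-Y)\}\le Y(1-Y\cot Y)\le3(Y-\sin Y).
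$$
The last inequality holds because the ratio of its two sides is increasing and is less than $1$ at $\pi/2$. The mean value of $h$ over $J$ is $L-\pi^2\kappa/2$. Using Lemma~\ref{LM_monotone} again, we get
$$
 \int_Jh\,d\omega_z-\Big(L-\frac{\pi^2\kappa}2\Big)\frac Y\pi=-\frac1\pi\int_0^1(Y_r-rY)\,dh(r)\le\frac{\pi\kappa}2(Y-\sin Y).
$$
Thus $\int_Jh\,d\omega_z\le LY/\pi-\frac{\pi\kappa}2\sin Y$. Adding~\eqref{EQ_first} completes the proof.
\end{proof}

\section{Hyperbolically convex curves}\label{S_main}
The main result of the paper is the following. On $\UC$, the function $F$ is understood as its radial limit.

\begin{theorem}\label{TH_main}
Let $D\subset\D$ be an h-convex domain, let $p>0$ and let $F\in H^p$. Then
$$
 \int_{\partial D}|F|^p\,|dz|\le K_*\int_{\UC}|F|^p\,|dz| .
$$
\end{theorem}

\begin{proof}
\textsc{Step 1: reduction.} By Fatou's lemma applied to $F(rz)$, we may assume that $F$ is holomorphic in a neighbourhood of $\overline\D$ and $F\not\equiv0$. By Lemma~\ref{LM_ideal} we may assume that $D$ is an ideal polygon. Move one endpoint of one side slightly, so that the arcs of $\UC$ cut off by the sides miss a neighbourhood of some point; the integral depends continuously on this change. Let $T\colon\UH\to\D$ be a M\"obius map sending $\infty$ to that point, and put $f:=|F\circ T|^p|T'|$. Then $\log f(z)\le\int\log f\,d\omega_z$ for $z\in\UH$. It remains to prove that
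\begin{equation}\label{EQ_goal}
 \sum_{j=1}^N\int_{\gamma_j}f\,|dz|\le K_*\int_\R f\,d\zeta,\qquad\gamma_j:=\gamma_{I_j},
\end{equation}
for pairwise disjoint bounded open intervals $I_1,\dots,I_N$.

\Step{Step 2: the nearest point} Let $u_j$, $\ell_j$, $H_j$ be the functions $u$, $\ell$, $H$ transported to $I_j$ by the increasing affine map of $J$ onto $I_j$; the variable $\rho$ is scaled accordingly. Fix $\zeta\in\R$ that is not an endpoint. Take independent random points $Z_j\in\gamma_j\cup\{\infty\}$, where $Z_j$ has an atom of mass $e^{-\ell_j(\zeta)}$ at $\infty$ and the density
$$
 \beta^{-1}e^{-\ell_j(\zeta)}u_j(z)P(z,\zeta)
$$
with respect to arc length on $\gamma_j$. The total mass is $1$ because $e^\ell=1+V$. The probability that $|Z_j-\zeta|>\rho$ equals $e^{-H_j(\zeta,\rho)}$. For $z\in\gamma_j$ define
$$
 M(z,\zeta):=\beta^{-1}u_j(z)P(z,\zeta)\exp\Big(-\ell_j(\zeta)-\sum_{k\ne j}H_k\big(\zeta,|\zeta-z|\big)\Big).
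$$
The integral of $M(\cdot,\zeta)$ over $\gamma_j$ is the probability that $Z_j$ is finite and strictly closer to $\zeta$ than all the other points. These events are disjoint, so
\begin{equation}\label{EQ_mass}
 \sum_j\int_{\gamma_j}M(z,\zeta)\,|dz|\le1 .
\end{equation}

\Step{Step 3: Jensen's inequality} Let $z\in\gamma_j$. Then $\Re z\notin\overline{I_k}$ for $k\ne j$. By~\eqref{EQ_ell} and Proposition~\ref{PR_pair},
$$
 \int_\R\log\frac{M(z,\zeta)}{P(z,\zeta)}\,d\omega_z(\zeta)\ge-\log\beta-L\sum_{k=1}^N\omega_z(I_k)\ge-\log(\beta e^L)=-\log K_* .
$$
Therefore
$$
 f(z)\le K_*\exp\int_\R\log\frac{f(\zeta)M(z,\zeta)}{P(z,\zeta)}\,d\omega_z(\zeta)\le K_*\int_\R f(\zeta)M(z,\zeta)\,d\zeta .
$$
Integrating in $z$ and using~\eqref{EQ_mass}, we obtain~\eqref{EQ_goal}.
\end{proof}

\begin{corollary}\label{CR_main}
Let $p>0$.
\begin{itemize}
\item[(a)] Let $\Omega$ be a bounded domain whose boundary is a rectifiable Jordan curve, and let $C\subset\Omega$ be a circle. If $F$ is holomorphic in $\Omega$ and continuous in $\overline\Omega$, then
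$$
 \int_C|F|^p\,|dz|\le K_*\int_{\partial\Omega}|F|^p\,|dz| .
$$
\item[(b)] If $f\colon\D\to\D$ is holomorphic, $\lambda\ge1$ and $F\in H^p$, then
$$
 \int_{\partial\Omega_\lambda(f)}|F|^p\,|dz|\le K_*\int_{\UC}|F|^p\,|dz| .
$$
\end{itemize}
\end{corollary}
\begin{proof}
For (a), let $\Phi\colon\D\to\Omega$ be conformal. Then $\Phi'\in H^1$, so $(F\circ\Phi)(\Phi')^{1/p}\in H^p$, and $\Phi^{-1}(C)$ bounds an h-convex domain by~\cite{Jorgensen}. For (b), the set $\Omega_\lambda(f)$ is h-convex or empty by~\cite{Solynin,EG}.
\end{proof}

\section{Sharpness for circles and for level sets}\label{S_sharp}
\begin{theorem}\label{TH_sharp}
For every $p>0$, the constant $K_*$ is best possible in Corollary~\ref{CR_main}\,{\rm(a)}. It is also best possible in Corollary~\ref{CR_main}\,{\rm(b)} for every $\lambda\ge1$, even if $f$ is required to be a finite Blaschke product. Consequently, it is best possible in Theorem~\ref{TH_main}.
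\end{theorem}

The mechanism is as follows. Inserting a geodesic $\gamma_J$ uses up the part $J$ of the boundary. For $\varphi=\varphi_*$, multiplication by $u$ returns exactly the lost mass to the rest of the boundary. So the insertion can be repeated indefinitely at smaller scales, and each time mass is added on $\gamma_J$ and on $J$ in the ratio $K_*$. Domains with narrow gaps, like those used below, appear in {\O}yma's example~\cite{Oyma}.

\begin{proof}
Fix $0<K<K_*$. The functions constructed below have no zeros, so it suffices to treat $p=1$.

\Step{Step 1: one geodesic} With $u$ depending on $\varphi$, put
$$
 a:=\int_{\gamma_J}u\,|dz|,\qquad b:=\int_Ju\,dx,\qquad c:=\int_{\R\setminus J}(u-1)\,dx-2 .
$$
If $S$ denotes the number in~\eqref{EQ_N}, Lemma~\ref{LM_identity} gives $a=2\beta S$, $b=e^{-L}(S+2)$ and $c=S-2$. The function $S$ is strictly increasing in $\varphi$, and $S=2$ at $\varphi_*$ by~\eqref{EQ_crit}. Hence $c=0$ and $a=K_*b$ at $\varphi_*$. We fix $\varphi$ slightly larger than $\varphi_*$, so that
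\begin{equation}\label{EQ_gain}
 c>0\qquad\text{and}\qquad a>K(b+c).
\end{equation}

\Step{Step 2: one pocket} The map $j(z):=z+1/z$ sends $\UH$ conformally onto the plane slit along $\{x\in\R\colon|x|\ge2\}$, and sends $\gamma_J$ onto $(-2,2)$. Define $\widetilde F$ on this slit plane by $(\widetilde F\circ j)\,j'=g^2$. For small $\delta>0$, the ``pocket'' $Q:=j(\{|z|<1,\ \Im z>\delta\})$ is a bounded Jordan domain in the lower half-plane, whose closure meets $\R$ in the closure of an open interval $G$.

Let $F_0(z):=\widetilde F(z+i\eta)$ with small $\eta>0$. This function is holomorphic and zero-free near $\overline\UH\cup\overline Q$. From $\UH$ it continues to a full neighbourhood of $\infty$, which we take disjoint from $\overline Q$, and there $F_0=1+O(z^{-2})$. As $\eta\to0$ and then $\delta\to0$, the numbers
\begin{equation}\label{EQ_abc}
 \int_G|F_0|\,dx,\qquad\int_{\partial Q\setminus G}|F_0|\,|dz|,\qquad\int_{\R\setminus G}(|F_0|-1)\,dx-|G|
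\end{equation}
tend to $a$, $b$, $c$, by a change of variable and the integrability of the singularities at $\pm2$. We fix $\delta$ and $\eta$ so that these numbers satisfy~\eqref{EQ_gain}.

For large $R$ let $F_R(z):=\prod_{k\in\mathbb Z}F_0(z-kR)$, and put
$$
 a_R:=\int_G|F_R|\,dx,\qquad b_R:=\int_{\partial Q\setminus G}|F_R|\,|dz|,\qquad c_R:=\int_{[-R/2,R/2]\setminus G}|F_R|\,dx-R .
$$
Since $F_R/F_0=1+O(R^{-2})$ for $|\Re z|\le R/2$, these numbers tend to those in~\eqref{EQ_abc} as $R\to\infty$. We fix $R$ so large that they too satisfy~\eqref{EQ_gain}.

\Step{Step 3: iteration} We consider triples $(\Omega,F,E)$ of the following kind. The domain $\Omega$ is $\UH$ with finitely many pockets attached, whose closures are disjoint. The function $F$ is holomorphic near $\overline\Omega\cup\{\infty\}$, with a double zero at $\infty$ and no other zeros. The set $E\subset\R\cap\partial\Omega$ is a finite union of bounded open intervals. Put
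$$
 \mathcal A:=\int_{\R\cap\Omega}|F|\,dx,\qquad\mathcal B:=\int_{\partial\Omega}|F|\,|dz|,\qquad\mathcal E:=\int_E|F|\,dx .
$$
We start with $\Omega=\UH$, $F=(z+i)^{-2}$ and $E=(0,1)$.

Given a triple, choose a finite union $E'\subset E$ of closed intervals with $\mathcal E':=\int_{E'}|F|\,dx\ge\mathcal E/2$. For small $r>0$, let $x_k$ be the points of $E'\cap rR\mathbb Z$. Attach the pockets $x_k+rQ$ along the intervals $x_k+rG$, remove the closures of these intervals from $E$, and multiply $F$ by
$$
 \Pi_r(z):=\prod_kF_0\big((z-x_k)/r\big).
$$
For small $r$ this is again an admissible triple. The functions $\Pi_r$ are uniformly bounded on the new domains and tend to $1$ uniformly away from $E'$. If $x_k$ tends to an interior point of $E'$, then $\Pi_r(x_k+rz)\to F_R(z)$. So the increments of $\mathcal A$, $\mathcal B$ and $\mathcal E$ are, up to $o(1)$, Riemann sums, which converge as $r\to0$ to
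\begin{equation}\label{EQ_incr}
 a_R\,\mathcal E'/R,\qquad(b_R+c_R)\,\mathcal E'/R,\qquad c_R\,\mathcal E'/R .
\end{equation}
By~\eqref{EQ_gain}, for small $r$ the quantity $\mathcal E$ does not decrease, and $\mathcal A-K\mathcal B$ increases by at least a fixed positive multiple of $\mathcal E$. After finitely many steps, $\mathcal A>K\mathcal B$.

Now apply a M\"obius map whose pole lies outside $\overline\Omega$, and transport the differential $F\,dz$. We obtain a bounded Jordan domain containing a disk, the image of $\UH$. A slightly smaller concentric circle violates Corollary~\ref{CR_main}\,(a) with $K$ in place of $K_*$.

\Step{Step 4: level sets} We repeat the iteration with the domain $\UH$ fixed and with the curves
$$
 \Gamma_q:=\{z\in\UH\colon q(z)=1\},\qquad q(z):=\sum_i\frac{m_i}{|z-t_i|^2},
$$
where the sum is finite, $m_i>0$ and $t_i\in\R$. These curves are regular, since $\partial q/\partial y<0$ in $\UH$. If a sequence of continuous functions converges to $q$ uniformly near an arc of $\Gamma_q$, then eventually their level sets meet all short normals to that arc. So weighted length is lower semicontinuous under such convergence. We now set
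$$
 E:=\{x\in(0,1)\colon q(x)<1\},\qquad\mathcal A:=\int_{\Gamma_q}|F|\,|dz|,\qquad\mathcal B:=\int_\R|F|\,dx,
$$
and start with $q=0$ and the same $F$ as before.

Take $F_0(z):=g(z+i\eta)^2$, form $F_R$ as in Step~2, and let $q_R(z):=\sum_{k\in\mathbb Z}|z-kR|^{-2}$. Let $G:=\{x\in[-R/2,R/2]\colon q_R(x)\ge1\}$ and
$$
 a_R:=\int_{\{q_R=1,\ |\Re z|<R/2\}\cap\UH}|F_R|\,|dz|,\quad b_R:=\int_G|F_R|\,dx,\quad c_R:=\int_{[-R/2,R/2]\setminus G}|F_R|\,dx-R .
$$
Since $q_R\to|z|^{-2}$ as $R\to\infty$, these numbers satisfy~\eqref{EQ_gain} for small $\eta$ and large $R$.

In one step of the iteration we multiply $F$ by $\Pi_r$ and add $\sum_kr^2(1-q(x_k))|z-x_k|^{-2}$ to $q$. The added sum tends to $0$ uniformly away from $E'$. If $x_k\to x$, an interior point of $E'$, then the value of the new $q$ at $x_k+rz$ tends to $q(x)+(1-q(x))q_R(z)$. This limit is less than $1$ exactly when $q_R(z)<1$. Hence the increments again have the limits~\eqref{EQ_incr}, except that for $\mathcal A$ we only get a lower bound, which is all we need. After finitely many steps, $\mathcal A>K\mathcal B$.

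Finally, let $T_\varepsilon(z):=(2+i\varepsilon z)/(2-i\varepsilon z)$, and let $f_\varepsilon$ be a Blaschke product with the zeros $a_i:=(1-\lambda m_i\varepsilon^2/2)T_\varepsilon(t_i)$. If $B_i$ denotes the product of its first $i$ factors, then
$$
 \frac{1-|f_\varepsilon(w)|^2}{1-|w|^2}=\sum_i|B_{i-1}(w)|^2\frac{1-|a_i|^2}{|1-\overline{a_i}w|^2}.
$$
At $w=T_\varepsilon(z)$ this tends to $\lambda q(z)$ as $\varepsilon\to0$, locally uniformly in $\UH$. Transporting $F\,dz$ to $\D$ by $T_\varepsilon$ and using lower semicontinuity, we see that for small $\varepsilon$ the set $\Omega_\lambda(f_\varepsilon)$ violates Corollary~\ref{CR_main}\,(b) with $K$ in place of $K_*$.
\end{proof}

\section{Concluding remarks and open questions}\label{S_further}
Corollary~\ref{CR_main}\,(a) requires the whole circle to lie in $\Omega$. In the unweighted case, removing this restriction is the step from Brown Flinn's theorem to that of Ivanisvili, and it does not change the constant. We have not been able to take this step for general $F$.

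\begin{problem}
Let $\Omega$ and $F$ be as in Corollary~\ref{CR_main}\,(a). Is it true that $\int_{C\cap\Omega}|F|^p\,|dz|\le K_*\int_{\partial\Omega}|F|^p\,|dz|$ for every line or circle $C$?
\end{problem}

By Theorem~\ref{TH_sharp}, no smaller constant is possible. The obstacle is that the components of $\Phi^{-1}(C\cap\Omega)$ need not lie on the boundary of one h-convex domain, so Lemma~\ref{LM_ideal} does not apply.

The domains of Step~3 in Section~\ref{S_sharp} can be truncated by a large disk, and they contain long thin rectangles lying just above $\R$. Both long sides contribute to the integral. Hence the constant in Gabriel's problem for a euclidean convex curve in an arbitrary rectifiable Jordan domain is at least $2K_*>5.87$.

\begin{problem}
Is this constant equal to $2K_*$?
\end{problem}

Our extremal sequences use more and more geodesics as the constant approaches $K_*$. An ideal polygon with two sides has best constant $1$, by the Fej\'er--Riesz inequality.

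\begin{problem}
How fast does the best constant for ideal polygons with $N$ sides tend to $K_*$ as $N\to\infty$?
\end{problem}

\end{document}
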